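\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Ra}{R_\alpha}
\newcommand{\Rma}{R_{-\alpha}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Leb}{\mathrm{Leb}}
\DeclareMathOperator{\dist}{dist}

\title[Atoms and mixing of simple random walks on tori]{Simple random walks on tori have a sharp smoothness threshold for atoms and need not be mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In a sufficiently smooth quasi periodic environment on $\T^d$, the stationary measures of the environment viewed by the particle process are known to be atomless. We prove that the critical order of smoothness is exactly $s_d=\max_{1\le t\le2}(2-t)(1+t+\dots+t^{d-1})$, and we settle the critical case in every dimension. The same number is the threshold for recurrence of Birkhoff sums at every point, where the known sufficient order was $d^{cd}$. We also show that for $d\ge2$ every metrizable Choquet simplex is the set of stationary measures of an analytic environment. The environment can be chosen so that all ergodic measures are mixing, or so that none is.
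\end{abstract}

\maketitle

\section{Introduction}

\subsection{The environment viewed by the particle process}
A nearest neighbour random walk on $\Z$ in a quasi periodic environment induces a Markov chain on a torus, the environment viewed by the particle process (EVP process). We study how the smoothness of the environment constrains the stationary measures of this chain.

Throughout the paper $\alpha\in\T^d$ is \emph{totally irrational}, that is, $1,\alpha_1,\dots,\alpha_d$ are rationally independent. We write $R_hz=z+h$. Let $\p:\T^d\to(0,1)$ be continuous and let $\q=1-\p$. The EVP process jumps from $z$ to $z+\alpha$ with probability $\p(z)$ and to $z-\alpha$ with probability $\q(z)$. It acts on the space $\M(\T^d)$ of Borel probability measures, and on functions, by
$$
P\mu=(\Ra)_*(\p\mu)+(\Rma)_*(\q\mu),\qquad U\varphi=\p\cdot\varphi\circ\Ra+\q\cdot\varphi\circ\Rma .
$$
The fixed points of $P$ are the \emph{stationary} measures. They form a nonempty metrizable Choquet simplex, whose extreme points are called \emph{ergodic}. The process is \emph{uniquely ergodic} if the simplex is a point, and \emph{stable} if moreover $P^n\nu$ converges weak-$*$ for every $\nu$. A stationary $\mu$ is \emph{mixing} if
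$$
\int U^n\varphi\cdot\psi\,d\mu\to\int\varphi\,d\mu\int\psi\,d\mu\qquad\text{for all }\varphi,\psi\in C(\T^d).
$$
We call $\p$ \emph{symmetric} if $\log(\p/\q)$ has zero mean. For noninteger $s$, the symbol $C^s$ denotes the H\"older class. The Birkhoff sums of a real function $f$ are defined for all $n\in\Z$ by $S_0f=0$ and $S_nf(z)-S_{n-1}f(z)=f(z+n\alpha)$.

\subsection{Known results}
For Diophantine $\alpha$ and smooth $\p$ the process is stable, by a theorem of Sinai \cite{Sinai}. On the circle, Conze and Guivarc'h \cite{CG} obtained unique ergodicity for every irrational $\alpha$ under a bounded variation assumption, and Czudek and Dolgopyat \cite{CD} studied mixing. Chevallier \cite{Chevallier} found continuous and Lipschitz environments with several stationary measures, some of them atomic.

Our starting point is Theorem 1 of Czudek \cite{Czudek}. It gives, for $d\ge2$, an analytic symmetric $\p$ with at least two ergodic measures. It also states that for some finite $s(d)$ and all $\p\in C^{s(d)}$ the stationary measures are atomless and the ergodic ones are mixing.

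The number $s(d)$ comes from Moshchevitin's solution \cite{M98,M10} of a problem of Kozlov: if $f$ has zero mean and about $d^{cd}$ derivatives, with $c$ a large constant, then $\liminf_{n\to\infty}|S_nf(z)|<\infty$ for every $z$. Odd functions had been treated by Konyagin \cite{Konyagin}, who also showed that exponentially many derivatives are needed. Moshchevitin \cite{M23} improved these examples using the exponents of Diophantine approximation and the results of \cite{MM}. His construction gives $S_nf(0)\to\infty$ for orders of smoothness below
\begin{equation}\label{E:sd}
s_d=\max_{1\le t\le 2}\Pi_d(t),\qquad \Pi_d(t)=(2-t)(1+t+\dots+t^{d-1}).
\end{equation}
One has $s_d=d$ for $d\le3$, while $s_d>d$ for $d\ge4$ because $\Pi_d'(1)=d(d-3)/2$. Moreover $s_4\approx4.33$, $s_5\approx6.61$ and $s_d\sim 2^{d+1}/(ed)$. As far as we know, the range between $s_d$ and $d^{cd}$ has remained open.

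\subsection{The main result}
We find the optimal $s(d)$, characterize mixing with no smoothness assumption, and determine which sets of stationary measures occur.

\begin{theorem}\label{T:1}
The following hold for the EVP process.
\begin{enumerate}
\item Let $s>0$. Suppose that
$$
d\le 3\ \text{ and }\ s\ge d,\qquad\text{or}\qquad d\ge4\ \text{ and }\ s>s_d .
$$
Then for every $\alpha$ and every $\p\in C^s(\T^d)$ all stationary measures are atomless. For every other pair $(d,s)$ there are $\alpha$ and a symmetric $\p\in C^s(\T^d)$ with a purely atomic stationary measure.
\item For every continuous $\p$, an ergodic stationary measure $\mu$ is mixing if and only if $R_{2\alpha}$ is ergodic with respect to $\mu$. Otherwise $-1$ is an eigenvalue of $U$ on $L^2(\mu)$.
\item Let $d\ge2$ and let $\Delta$ be a nonempty metrizable Choquet simplex. There are $\alpha$ and a symmetric analytic $\p$ whose set of stationary measures is affinely homeomorphic to $\Delta$. One can arrange either that (a) every ergodic measure is mixing, or that (b) no ergodic measure is mixing.
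\end{enumerate}
\end{theorem}

Part (3b) contradicts the mixing assertion of \cite[Theorem 1(3)]{Czudek}, and part (2) replaces that assertion. The proof in \cite[Section 5.3]{Czudek} takes the square of an ergodic operator to be ergodic, and this is the step that fails in our examples. When $\Delta$ is a point we get a uniquely ergodic analytic process which is not stable. So the implication from unique ergodicity to stability, quoted in \cite[Section 1.2]{Czudek} for all dimensions, also fails for $d\ge2$.

The main ingredient of part (1) is the sharp form of Moshchevitin's theorem.

\begin{theorem}\label{T:2}
Let $s>s_d$ and let $f\in C^s(\T^d)$ have zero mean. Then for every totally irrational $\alpha$ and every $z\in\T^d$ we have $\liminf_{n\to+\infty}|S_nf(z)|<\infty$.
\end{theorem}

The examples in Section \ref{S:atoms} show that this is false for $s<s_d$, and also for $s=s_d$ when $d\ge4$. They use the series of \cite{M23}, and their new feature is that they reach the endpoint. For $s=d\in\{2,3\}$ we do not decide whether Theorem \ref{T:2} holds. There we prove a two-sided substitute, which is enough for Theorem \ref{T:1}.

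Below $\|\cdot\|$ is the distance to $\Z$, $|k|$ is the Euclidean norm, and $\theta_k=\|k\cdot\alpha\|$ for $k\in\Z^d$. For $v=(k,p)\in\R^{d}\times\R$ we put $\theta(v)=k\cdot\alpha+p$. We write $X\lesssim Y$ if $X\le CY$, where $C$ may depend on $d$, $\alpha$, $f$ and the exponents of smoothness.

\section{Quasi-invariance equation}

Put $f=\log(\p/\q)$ and consider the equation
\begin{equation}\label{E:qi}
(\Ra)_*\nu=e^{-f}\nu,\qquad \nu\in\M(\T^d).
\end{equation}
Its link with the EVP process is due to Conze and Guivarc'h \cite{CG}. We include a proof of the version we need.

\begin{lemma}\label{L:qi}
(i) If a stationary measure has an atom at $z$, then $\sum_{n\in\Z}e^{S_nf(z)}<\infty$. Conversely, if this series converges, then the orbit of $z$ carries a stationary measure.

(ii) If $\p$ is symmetric, then $\mu\mapsto2\p\mu$ is an affine homeomorphism from the set of stationary measures onto the set of solutions of \eqref{E:qi}.
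\end{lemma}

\begin{proof}
The equation $P\mu=\mu$ says that the signed measure $(\Ra)_*(\p\mu)-\q\mu$ is $\Ra$-invariant. Equivalently,
\begin{equation}\label{E:current}
(\Ra)_*(\p\mu)-\q\mu=c\,\Leb\qquad\text{for some }c\in\R .
\end{equation}
Evaluating on points gives $(\p\mu)\{z+n\alpha\}=e^{S_nf(z)}(\p\mu)\{z\}$, which proves the first claim. If $\nu$ solves \eqref{E:qi}, then $\mu=\nu/(2\p)=(\nu+(\Ra)_*\nu)/2$ is a probability measure satisfying \eqref{E:current} with $c=0$. Taking $\nu$ proportional to $\sum_ne^{S_nf(z)}\delta_{z+n\alpha}$ completes (i).

Let $\p$ be symmetric and $\mu$ stationary. If $c<0$, then $\p\mu=e^f\big((\Ra)_*(\p\mu)+|c|\Leb\big)$, and iteration gives
$$
\p\mu\ge|c|\sum_{n\ge0}\exp(f+f\circ\Rma+\dots+f\circ\Rma^n)\,\Leb .
$$
By Jensen's inequality each measure in the sum has mass at least $1$, which is impossible. The case $c>0$ is excluded in the same way, with $\q,-f,-\alpha$ in place of $\p,f,\alpha$. Hence $c=0$. Then $\p\mu$ and $\q\mu$ both have mass $1/2$, and $2\p\mu$ solves \eqref{E:qi}.
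\end{proof}

\section{Auxiliary lemma}

The next lemma is the source of the constant $s_d$. For $N(\rho)=e^\rho$ it yields infinitely many $n$ such that $\|nk\cdot\alpha\|^2\le\theta_k|k|^s$ for all $k$.

\begin{lemma}\label{L:aux}
Let $s>s_d$, and let $N:[0,\infty)\to(0,\infty)$ be such that $e^{-\rho}N(\rho)$ is nondecreasing. Put
$$
\delta_k=\inf_{\rho\ge0}\max\big(N(\rho)\theta_k,\ e^{-\rho}|k|^s\big),\qquad
B=\{n\in\Z:\ \|nk\cdot\alpha\|\le\delta_k\text{ for all }k\in\Z^d\setminus\{0\}\}.
$$
Then for every $K>0$ there are $\rho\ge0$ and $A\subseteq[0,N(\rho)]\cap\Z$ with $A-A\subseteq B$ and $\#A\ge Ke^{-\rho}N(\rho)$.
\end{lemma}

\begin{proof}
Define $\rho_k$ by $\delta_k=e^{-\rho_k}|k|^s$. If $0\le\rho'<\rho_k$, then the infimum defining $\delta_k$ is approached at parameters larger than $\rho'$, so $N(\rho')\theta_k\le\delta_k$. Letting $\rho'\uparrow\rho_k$ and using the hypothesis on $N$, we get
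\begin{equation}\label{E:auto}
N(\rho)\theta_k\le e^{\rho-\rho_k}\delta_k\qquad\text{for }0\le\rho<\rho_k .
\end{equation}
Suppose that the lemma fails for some $K$. Fix a small $\eta>0$ with $1/\eta\in\Z$ and $\kappa:=(s+2)\eta\le1/2$. Let $T$ be a large parameter.

\medskip\noindent\emph{Step 1: boundedly many conditions suffice.}
We use a standard fact of reduction theory \cite{Cassels}. For every norm $|\cdot|_*$ on $\R^{d+1}$, the lattice $\Z^{d+1}$ has a basis $(v_i)$ with $\sum|a_i||v_i|_*\le C_d|\sum a_iv_i|_*$ for all $a_i$. For each pair $\rho,m\in\{0,\eta T,2\eta T,\dots,T\}$ choose such a basis for the norm
$$
|v|_*=\max\big(e^{-m}|k|,\ e^{\rho-sm}N(\rho)|\theta(v)|\big),\qquad v=(k,p).
$$
Let $k_1,\dots,k_J$ be the nonzero $k$-components of all these basis vectors. The number $J$ is bounded independently of $T$. We claim that for large $T$
\begin{equation}\label{E:gen}
|n|\le N(T)\ \text{ and }\ \|nk_j\cdot\alpha\|\le e^{-\kappa T}\delta_{k_j}\text{ for all }j\quad\Longrightarrow\quad n\in B .
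\end{equation}

Given $k\ne0$ and $\rho'\ge0$, we must show that $\|nk\cdot\alpha\|\le\delta:=\max(N(\rho')\theta_k,e^{-\rho'}|k|^s)$. This is clear if $\rho'\ge T$ or $\delta\ge1$. Otherwise let $\rho$ be the grid point with $\rho\le\rho'<\rho+\eta T$, and let $m$ be the least grid point with $e^{sm-\rho'}\ge\delta$. Since $e^{-\rho'}\le\delta<1$, such an $m$ exists and $e^{sm-\rho}\le e^{(s+1)\eta T}\delta$.

The integer vector $v=(k,p)$ with $|\theta(v)|=\theta_k$ has $|v|_*\le1$. Hence $v=\sum a_iv_i$ with $|a_i||v_i|_*\le C_d$. If $a_i\ne0$ and the $k$-component $k'_i$ of $v_i$ is nonzero, then
$$
\delta_{k'_i}\le\max(|v_i|_*,|v_i|_*^s)\,e^{sm-\rho}\lesssim e^{sm-\rho}/|a_i| .
$$
Therefore $\|nk\cdot\alpha\|\le\sum|a_i|\|nk_i'\cdot\alpha\|\lesssim e^{-\eta T}\delta$, which proves \eqref{E:gen}.

We discard those $k_j$ for which $e^{-\kappa T}\delta_{k_j}\ge1$ or $\rho_{k_j}>(1+\kappa)T$. Their conditions hold automatically when $|n|\le N(T)$, in the second case by \eqref{E:auto}. So \eqref{E:gen} remains true. For the remaining ones the numbers $A_j^0=e^{\kappa T}/\delta_{k_j}$ satisfy
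\begin{equation}\label{E:size}
A_j^0>1,\qquad A_j^0|k_j|^s=e^{\kappa T+\rho_{k_j}}\le e^{2T}.
\end{equation}

\medskip\noindent\emph{Step 2: removing short relations.}
This step is modelled on the usual way of making a generalized arithmetic progression proper \cite[Chapter 3]{TV}. For weights $A_j\ge1$, initially $A_j^0$, put $D(n)=\sum_jA_j\|nk_j\cdot\alpha\|$. Suppose there is a nontrivial integer relation
\begin{equation}\label{E:rel}
\sum_ja_jk_j=0,\qquad|a_j|\le e^{-\sqrt T}A_j\ \text{ for all }j .
\end{equation}
Choose $i$ maximizing $|a_i|/A_i$, replace $A_i$ by $|a_i|$, and call the new sum $D'$. If $D'(n)\le1/2$, then
$$
|a_i|\,\|nk_i\cdot\alpha\|=\|na_ik_i\cdot\alpha\|\le\sum_{j\ne i}|a_j|\,\|nk_j\cdot\alpha\| .
$$
Multiplying by $A_i/|a_i|$ gives $A_i\|nk_i\cdot\alpha\|\le D'(n)$, so $D(n)\le2D'(n)$.

Each replacement divides a weight by at least $e^{\sqrt T}$. After at most $2J\sqrt T$ replacements we reach weights $1\le A_j\le A_j^0$ which admit no relation \eqref{E:rel}. For these weights \eqref{E:gen} gives
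\begin{equation}\label{E:gen2}
|n|\le N(T)\ \text{ and }\ \sum_jA_j\|nk_j\cdot\alpha\|\le2^{-2J\sqrt T}\quad\Longrightarrow\quad n\in B .
\end{equation}

Now let $T\to\infty$ along a sequence on which $J$ is constant and the limits
$$
c_j=\lim\frac{\log A_j}T,\qquad m_j=\lim\frac{\log|k_j|}T,\qquad \ell_j=\lim\frac{\rho_{k_j}}T
$$
exist. We have $c_j,m_j\ge0$, and \eqref{E:size} gives
\begin{equation}\label{E:limit}
c_j+sm_j\le\ell_j+\kappa\le2 .
\end{equation}

\medskip\noindent\emph{Step 3: counting in $\Z^d$.}
Fix $x>0$. The sums $\sum a_jk_j$ with integers $0\le a_j\le\min(e^{-\sqrt T}A_j,e^{xT}/|k_j|)$ are pairwise distinct and have norm at most $Je^{xT}$. Hence $\sum_j\min(c_j,(x-m_j)^+)\le d\cdot x$. The left side is constant for $x\ge2$, so it is at most $d\min(x,2)$. Integrating against $(x+\eta)^{-2}$ over $(0,\infty)$ we obtain
\begin{equation}\label{E:upper}
\prod_j\Big(1+\frac{c_j}{m_j+\eta}\Big)\le\Big(1+\frac2\eta\Big)^d .
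\end{equation}

\medskip\noindent\emph{Step 4: counting in $\Z$.}
Fix $r\in(0,1]$. If $\ell_j>r+\kappa$, then by \eqref{E:auto} the term $A_j\|nk_j\cdot\alpha\|$ is exponentially small in $T$, uniformly for $|n|\le N(rT)$. For each of the other $j$, cut $\T$ into $\lceil J2^{2J\sqrt T}A_j\rceil$ equal arcs. Classify the integers $n\in[0,N(rT)]$ by the arcs containing the points $nk_j\cdot\alpha$. By \eqref{E:gen2}, differences within a class lie in $B$. So each class has fewer than $Ke^{-rT}N(rT)$ elements, and there are at least $e^{rT}/K$ classes. Thus
\begin{equation}\label{E:hall}
\sum_{j:\ \ell_j\le r+\kappa}c_j\ge r\qquad\text{for all }r\in(0,1].
\end{equation}

\medskip\noindent\emph{Step 5: the two counts are incompatible.}
Order the indices so that $\ell_1\le\ell_2\le\cdots$. By \eqref{E:hall} there is a least $J'$ with $c_1+\dots+c_{J'}\ge1$. For $j\le J'$ we have $\ell_j\le c_1+\dots+c_{j-1}+\kappa$. Indeed, otherwise \eqref{E:hall} fails for $r$ slightly larger than $c_1+\dots+c_{j-1}$.

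Put $\sigma_j=2\kappa+s\eta+c_1+\dots+c_j$ and $t_j=\sigma_j/\sigma_{j-1}$. For $j\le J'$, \eqref{E:limit} gives $c_j+s(m_j+\eta)\le\sigma_{j-1}$. In other words,
$$
c_j=(t_j-1)\sigma_{j-1},\qquad s(m_j+\eta)\le(2-t_j)\sigma_{j-1}.
$$
In particular $t_j\in[1,2)$. Define $d'>d$ by $2^{d'}=1+\frac s{s_d}(2^d-1)$. Then
$$
1+\frac{c_j}{m_j+\eta}\ \ge\ 1+s\,\frac{t_j-1}{2-t_j}\ \ge\ 1+\frac s{s_d}(t_j^d-1)\ \ge\ t_j^{d'} .
$$
The second inequality is the definition \eqref{E:sd}, and the third is the convexity of $y\mapsto y^{d'/d}$ on $[1,2^d]$. Multiplying over $j\le J'$ and using \eqref{E:upper}, we find
$$
(1+2/\eta)^d\ge(\sigma_{J'}/\sigma_0)^{d'}\ge\big((3s+4)\eta\big)^{-d'} .
$$
Since $d'>d$ does not depend on $\eta$, this is false for small $\eta$.
\end{proof}

\section{Birkhoff sums of smooth functions}

\subsection{Dyadic decomposition}
A \emph{cell} is a nonempty set of the form
$$
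Q=\{k\in\Z^d:\ M_Q/2<|k|<2M_Q,\ \ \theta_Q/2<\theta_k<2\theta_Q\},
$$
where $M_Q=2^a$, $\theta_Q=2^{-b}$, and $a\ge0$, $b\ge1$ are integers. Cells are indexed by the pairs $(a,b)$. Put $\sigma_Q(n)=\max_{k\in Q}\|nk\cdot\alpha\|$. This function of $n$ is even and subadditive, and $\sigma_Q(n)\le2|n|\theta_Q$.

For a trigonometric polynomial $g$ let $\Delta_ng=g\circ R_{n\alpha}-g$. Let $D_ng$ be obtained by multiplying $\hat g(k)$ by $2\pi i\langle nk\cdot\alpha\rangle$, where $\langle t\rangle\in(-\frac12,\frac12]$ is congruent to $t$ modulo $1$.

\begin{lemma}\label{L:cells}
(i) For every $\gamma>0$ we have $\sum_QM_Q^{-\gamma}<\infty$.

(ii) If $g$ has spectrum in $Q$, then $\|\Delta_ng\|_\infty\lesssim\sigma_Q(n)\|g\|_\infty$. If moreover $\sigma_Q(n)\le1/8$, then $\|\Delta_ng-D_ng\|_\infty\lesssim\sigma_Q(n)^2\|g\|_\infty$.

(iii) If $f\in C^s(\T^d)$, $s>0$, has zero mean, then there are real trigonometric polynomials $g_Q$ with spectrum in $Q$ such that
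$$
\|g_Q\|_\infty\lesssim\theta_Q^{-1}M_Q^{-s},\qquad S_nf=\sum_Q\Delta_ng_Q\quad(n\in\Z).
$$
The series converges absolutely.
\end{lemma}

\begin{proof}
(i) Take one vector from each of $L$ cells which have the same $a$, and whose indices $b\ge3$ differ pairwise by at least $4$. The corresponding $\theta_k$ are below $1/4$ and decrease by factors of at least $4$. So the $2^L$ subset sums of these vectors are distinct, and $2^L\le(2^{a+2}L+1)^d$. Hence there are $\lesssim a+1$ cells with a given $a$.

(ii) Let $\psi$ be a smooth function on $\T$. Multiplying $\hat g(k)$ by $\psi(nk\cdot\alpha)$ turns $g$ into $\sum_j\hat\psi(j)\,g\circ R_{jn\alpha}$, whose supremum is at most $\|\hat\psi\|_{\ell^1}\|g\|_\infty$. Let $0<\sigma=\sigma_Q(n)\le1/8$. Fix a smooth $\phi$ equal to $1$ on $[-1,1]$ and supported in $(-2,2)$. Take $\psi(t)=(e^{2\pi it}-1)\phi(t/\sigma)$ and $\psi(t)=(e^{2\pi it}-1-2\pi it)\phi(t/\sigma)$. Two integrations by parts give $\|\hat\psi\|_{\ell^1}\lesssim\sigma$ and $\|\hat\psi\|_{\ell^1}\lesssim\sigma^2$ respectively. The remaining cases are trivial.

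(iii) Fix a smooth real $\chi$ with compact support in $(1/2,2)$ and $\sum_{b\in\Z}\chi(2^bt)=1$ for $t>0$. Note that $\chi=1$ near $1$. The Littlewood--Paley pieces $f_a$, defined by $\hat f_a(k)=\chi(2^{-a}|k|)\hat f(k)$, satisfy $f=\sum_{a\ge0}f_a$ and $\|f_a\|_\infty\lesssim2^{-as}$. Put
$$
\hat g_Q(k)=\psi_b(k\cdot\alpha)\hat f_a(k),\qquad\psi_b(t)=\frac{\chi(2^b\|t\|)}{1-e^{-2\pi it}} .
$$
As in (ii), $\|\hat\psi_b\|_{\ell^1}\lesssim2^b$, which gives the bound on $g_Q$. Also $f_a=\sum_b(g_Q-g_Q\circ\Rma)$, a finite sum, and this gives the formula for $S_nf$. Finally $\|\Delta_ng_Q\|_\infty\lesssim|n|M_Q^{-s}$ by (ii), which is summable by (i).
\end{proof}

\subsection{The proof of Theorem \ref{T:2}}
Let $f\in C^{s'}$ have zero mean, where $s'>s_d$, and fix $s\in(s_d,s')$. The sequence $S_nf(z)$ has bounded increments. So if the theorem fails, we may assume after a change of sign that $S_nf(z)\to+\infty$. Move $z$ along its orbit to the last time at which this sequence attains its minimum over $n\ge0$, and multiply $f$ by a positive constant. Then $G(n)=S_nf(z)$ satisfies
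$$
G(0)=0,\qquad G(n)\ge1\ \text{ for }n\ge1,\qquad G(n)\to\infty,\qquad G(n)=o(n).
$$
Put $V_Q=\theta_Q^{-1}M_Q^{-s}$ and $E(n)=\sup_QV_Q\sigma_Q(n)^2$. By Lemma \ref{L:cells},
\begin{equation}\label{E:summable}
\sum_Q\|g_Q\|_\infty/V_Q\lesssim\sum_QM_Q^{s-s'}<\infty .
\end{equation}
Since $\Delta_{n+n'}-\Delta_n-\Delta_{n'}=\Delta_n\Delta_{n'}$, the same lemma gives
\begin{equation}\label{E:quasi}
|G(n+n')-G(n)-G(n')|\lesssim E(n)+E(n').
\end{equation}
We have $V_Q\sigma_Q(n)^2\le\min(V_Q,|n|M_Q^{-s})$, and only finitely many cells have a given $M_Q$. Hence $E(n)=o(n)$.

Let $F=G+E$, and for real $x>0$ define
$$
\Gamma(x)=\min_{n\ge1}F(n)\max(1,x/n).
$$
The minimum is attained because $F(n)\to\infty$. The function $\Gamma\ge1$ is nondecreasing, $\Gamma(x)/x$ is nonincreasing, and $\Gamma(n)\le F(n)$. Hence $\Gamma(x)/x$ is continuous and takes every positive value. Also
\begin{equation}\label{E:concave}
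\Gamma(x)\min(1,n/x)\le\Gamma(n)\qquad\text{for all }x,n>0 .
\end{equation}

Let $\eps\in(0,1)$ be a small constant, chosen below. Let $N(\rho)$ be the least $x$ with $\eps\Gamma(x)/x=e^{-\rho}$. Then $e^{-\rho}N(\rho)=\eps\Gamma(N(\rho))$ is nondecreasing. For any $K$, Lemma \ref{L:aux} gives a value $N=N(\rho)$ and a set $A\subseteq[0,N]\cap\Z$ with
\begin{equation}\label{E:Abig}
\#A\ge K\eps\,\Gamma(N),\qquad A-A\subseteq B .
\end{equation}
We will show that $\#A\lesssim\Gamma(N)$, which contradicts \eqref{E:Abig} for large $K$. No implied constant below depends on $\eps$ or $K$.

We first show that $G$ is comparable to an additive function on the positive elements of $A-A$. Let $n$ be such an element. For all $x>0$ and $k\neq0$,
$$
\|nk\cdot\alpha\|\le\max\big(x\theta_k,\ \eps\Gamma(x)|k|^s/x\big).
$$
Indeed, this is trivial if $\eps\Gamma(x)/x>1$. Otherwise $\eps\Gamma(x)/x=e^{-\rho'}$ with $N(\rho')\le x$, and we use $n\in B$.

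For a cell $Q$ let $x_Q$ be the solution of $x\theta_Q=\eps\Gamma(x)M_Q^s/x$, and put $\delta_Q=x_Q\theta_Q$. Then $V_Q\delta_Q^2=\eps\Gamma(x_Q)$ and $\sigma_Q(n)\le2^s\delta_Q\min(1,n/x_Q)$. By \eqref{E:concave},
\begin{equation}\label{E:key}
\sigma_Q(n)\le2^s\delta_Q,\qquad V_Q\,\delta_Q\,\sigma_Q(n)\le2^s\eps\,\Gamma(n).
\end{equation}
In particular $E(n)\lesssim\eps\Gamma(n)$. Call $Q$ \emph{resonant} if $2^s\delta_Q\le1/8$, and put
$$
H(n)=\sum_{Q\text{ resonant}}D_ng_Q(z).
$$
For nonresonant $Q$, \eqref{E:key} gives $V_Q\sigma_Q(n)\lesssim\eps\Gamma(n)$. Apply the first estimate of Lemma \ref{L:cells}(ii) to these cells and the second to the resonant ones. By \eqref{E:summable}, the series $H(n)$ converges and $|G(n)-H(n)|\lesssim\eps\Gamma(n)$. Since $\Gamma(n)\le G(n)+E(n)$, we can fix $\eps$ so small that $\Gamma(n)\le2G(n)$ and
$$
|G(n)-H(n)|\le G(n)/2\qquad\text{for all positive }n\in A-A .
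$$

If $n$, $n'$ and $n+n'$ are positive elements of $A-A$, then $H(n+n')=H(n)+H(n')$. Indeed, for $k$ in a resonant cell, $\langle nk\cdot\alpha\rangle+\langle n'k\cdot\alpha\rangle-\langle(n+n')k\cdot\alpha\rangle$ is an integer of absolute value at most $3/8$. Let $n_*=\max A-\min A$. Each gap between consecutive elements of $A$ contributes at least $1/2$ to $H(n_*)$, so
$$
\#A-1\le2H(n_*)\le3G(n_*).
$$

It remains to bound $G(n_*)$. Let $w$ attain the minimum defining $\Gamma(N)$. If $w<N$, then $\Gamma(w)/w\le F(w)/w=\Gamma(N)/N$, contrary to the minimality of $N=N(\rho)$. Thus $w\ge N\ge n_*$ and $F(w)=\Gamma(N)$. We have $G(w-n_*)\ge0$ and $E(w-n_*)\le2E(w)+2E(n_*)$. So \eqref{E:quasi} yields
$$
G(n_*)\lesssim G(w)+E(w)+E(n_*)\lesssim\Gamma(N).
$$
Hence $\#A\lesssim\Gamma(N)$, as required. \qed

\subsection{The critical case in dimensions two and three}

\begin{lemma}\label{L:critical}
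If $d\in\{2,3\}$ and $f\in C^d(\T^d)$ has zero mean, then
$$\liminf_{n\to\infty}\|S_nf+S_{-n}f\|_\infty<\infty.$$
\end{lemma}

\begin{proof}
For integers $u\ge0$ let $\lambda_1(u)\le\dots\le\lambda_{d+1}(u)$ be the successive minima of $\Z^{d+1}$ for the norm $|v|_u=\max(|k|,2^u|\theta(v)|)$. They satisfy $\lambda_i(u)\le\lambda_i(u+1)\le2\lambda_i(u)$ and tend to infinity. By Minkowski's second theorem their product is $\asymp2^u$. We will choose arbitrarily large values $u_0$, and we write $\lambda_i=\lambda_i(u_0)$.

For $(n,r)\in\Z\times\Z^d$ put $y=n\alpha-r$. We claim that if $1\le i<d$ and
\begin{equation}\label{E:mink}
0<N\le2^{u_0}\eps,\qquad\eps^{d-i}N\ge\lambda_1\cdots\lambda_i,
\end{equation}
then some $(n,r)\ne0$ satisfies $|n|\lesssim N$ and $|y|\lesssim\eps$. To see this, note that the points $(-y,2^{-u_0}n)$ form the lattice dual to $\{(k,2^{u_0}\theta(v))\}$. Those orthogonal to $i$ independent vectors realizing $\lambda_1,\dots,\lambda_i$ form a sublattice of rank $d+1-i$ and covolume $\lesssim2^{-u_0}\lambda_1\cdots\lambda_i$. Its span meets the body $\{|y|\le\eps,\ |n|\le N\}$ in a set of volume $\gtrsim2^{-u_0}\eps^{d-i}N$. Minkowski's convex body theorem proves the claim. Below $\eps\to0$ as $u_0\to\infty$, which forces $|n|\to\infty$.

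Label each cell $Q$ by $(u,M)$, where $M=M_Q$ and $2^u=M_Q/\theta_Q$. Choose an integer vector $v_Q=(k,p)$ with $k\in Q$ and $|\theta(v_Q)|=\theta_k$. Then $|v_Q|_{u'}\asymp M\max(1,2^{u'-u})$, so $M\gtrsim\lambda_1(u)$. We have $\|nk\cdot\alpha\|\le\min(|k||y|,|n|\theta_k)$ and $\Delta_n+\Delta_{-n}=-\Delta_n\Delta_{-n}$. Thus Lemma \ref{L:cells} gives
$$
\|S_nf+S_{-n}f\|_\infty\lesssim\sum_QW_Q,\qquad W_Q=2^uM^{1-d}\min(\eps,|n|2^{-u})^2 .
$$
We bound this sum independently of $u_0$.

\medskip\noindent\emph{The case $d=2$.}
The sequence $2^{u/2}/\lambda_1(u)$ tends to infinity. Let $u_0$ be a time at which it exceeds all its earlier values. Use \eqref{E:mink} with $i=1$, $\eps^2=2^{-u_0}\lambda_1$ and $N=2^{u_0}\eps$. Summing first over $M$,
$$
\sum_QW_Q\lesssim\sum_u2^{u-u_0}\frac{\lambda_1}{\lambda_1(u)}\min(1,4^{u_0-u})\le\sum_{u\le u_0}2^{(u-u_0)/2}+\sum_{u>u_0}2^{u_0-u}\lesssim1 .
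$$

\medskip\noindent\emph{The case $d=3$.}
The sequence $Z(u)=2^{-u/2}\lambda_1(u)\lambda_2(u)$ is bounded above. So there are arbitrarily large $u_0$ with $Z(u)\gtrsim Z(u_0)$ for all $u\le u_0$: take any $u_0$ if $\inf Z>0$, and the times of record minima otherwise. Put
$$
\eps=2^{-u_0/2}\lambda_2=Z(u_0)/\lambda_1,\qquad N=\lambda_1\min(2^{u_0/2},\eps^{-2}).
$$
Then \eqref{E:mink} holds with $i=2$ or $i=1$, according as the first or the second term of the minimum is smaller. By the choice of $u_0$,
\begin{equation}\label{E:pair}
|v|_u|v'|_u\gtrsim2^{u/2}\eps\lambda_1\qquad\text{for }u\le u_0\text{ and independent }v,v'\in\Z^{4}.
\end{equation}

Let $v_0$ realize $\lambda_1$. If $u\le u_0$ and $v_Q$ is parallel to $v_0$, then $|v_0|_u\lesssim2^{u-u_0}\lambda_1$. This gives $Z(u)\lesssim2^{(u-u_0)/2}Z(u_0)$, and so $u\ge u_0-C_0$ for a constant $C_0$. All cells with $u\ge u_0-C_0$ have $M\gtrsim\lambda_1$ and $W_Q\lesssim2^{u_0-u}(\lambda_1/M)^2$. They contribute $\lesssim1$.

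For the other cells, \eqref{E:pair} applied to $v_Q$ and $v_0$ gives $h_Q:=2^{u/2}\eps/M\lesssim1$. Note that $W_Q=h_Q^2\min(1,|n|2^{-u}/\eps)^2$. Let $c>0$ be a small constant, and split these cells into three groups.

The cells with $2^u\ge c|n|/\eps$ contribute $\lesssim1$, as one sees by summing first over $M$ and then over $u$.

Suppose that $2^u<c|n|/\eps$ and $M\ge\lambda_1$. If $c$ is small, then $v_Q=(k,p)$ satisfies $|n|\theta_k>2|k\cdot y|$. So the integer $n\theta(v_Q)-k\cdot y$ is nonzero, and $|n|\theta_k\ge2/3$. Hence $2^u\lesssim NM$, and these cells contribute $\lesssim\sum_{M\ge\lambda_1}\eps^2N/M\lesssim1$.

Among the remaining cells, which have $M<\lambda_1$, we count those with $h_Q\ge2^{-j}$, where $j\ge0$. Let $Q'=(u',M')$ be one of them with the least $u$, and let $Q=(u,M)$ be any of them. If $v_Q$ is parallel to $v_{Q'}$, then $u=u'+O(1)$. Otherwise \eqref{E:pair} at time $u'$ gives $MM'\gtrsim2^{-j}M'\lambda_1$, which leaves $\lesssim j+1$ values of $M$. Since $2^{-j}\le h_Q\lesssim1$, either of $u$, $M$ determines the other up to $\lesssim j+1$ choices. So there are $\lesssim(j+1)^2$ such cells, and the last group contributes $\lesssim\sum_j(j+1)^24^{-j}\lesssim1$.
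\end{proof}

\section{The proof of Theorem \ref{T:1}}

\subsection{Proof of (1)}\label{S:atoms}
Let $\p\in C^s$ and $f=\log(\p/\q)$. Suppose that a stationary measure has an atom at $z$. By Lemma \ref{L:qi}, $S_nf(z)\to-\infty$ as $n\to\pm\infty$. Since $S_nf/n\to\int f$ in both directions, $f$ has zero mean. This contradicts Theorem \ref{T:2} if $s>s_d$, Lemma \ref{L:critical} if $s=d\in\{2,3\}$, and the Denjoy--Koksma inequality if $s=d=1$.

It remains to construct examples. If $d\le3$ and $s<d$, choose $\xi\in(1,2)$ with $\Pi_d(\xi)>s$. If $d\ge4$, it suffices to treat $s=s_d>d$, and we choose $\xi\in(1,2)$ with $\Pi_d(\xi)=s$. Put
$$
m_j=\xi^j-j^2,\qquad t_j=m_{j+1}+\dots+m_{j+d},
$$
for $j\ge j_0$, where $j_0$ is so large that $m_j$ is increasing. In both cases there is $c>0$ such that, for large $j$,
\begin{equation}\label{E:gain}
2t_{j-1}-t_j-sm_j=(\Pi_d(\xi)-s)\xi^j+(s-d)j^2+O(j)\ge2cj^2 .
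\end{equation}

Let $a_j=\lceil e^{t_{j+1}-t_j}\rceil=\lceil e^{m_{j+d+1}-m_{j+1}}\rceil$. There are positive numbers $\zeta_j$, $j\ge j_0$, with
$$
\zeta_j=a_j\zeta_{j+1}+\zeta_{j+d+1},\qquad a_j\le\zeta_j/\zeta_{j+1}\le a_j+1 .
$$
To obtain them, solve the recurrence backwards from $\zeta_L=\dots=\zeta_{L+d}=1$, divide by $\zeta_{j_0}$, and let $L\to\infty$ along a subsequence. The bounds on the ratios give $\zeta_j=e^{-t_j+O(j)}$.

By the recurrence, the $\zeta_j$ generate a free abelian group of rank at most $d+1$. After multiplying all of them by one positive constant, we may assume that this group has a basis $1,\alpha_1,\dots,\alpha_r$ with $r\le d$. Complete $(\alpha_1,\dots,\alpha_r)$ to a totally irrational $\alpha\in\R^d$. Then $\zeta_j=k_j\cdot\alpha+p_j$ for a unique $(k_j,p_j)\in\Z^{d+1}$, and $k_{j+d+1}=k_j-a_jk_{j+1}$. By induction $|k_j|\le C3^je^{m_j}$.

Following \cite[Section 8]{M23}, define
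$$
f(x)=\sum_jb_j\big(\cos2\pi k_j\cdot x-\cos2\pi k_j\cdot(x-\alpha)\big),\qquad b_j=2^{-j}\zeta_j^{-1}(3^je^{m_j})^{-s}.
$$
The $j$-th term is a sinusoid of frequency $k_j$ and amplitude at most $2\pi b_j\zeta_j$, so its $C^s$ norm is $O(2^{-j})$. Hence $f\in C^s$, $f$ has zero mean, and
$$
-S_nf(0)=\sum_jb_j(1-\cos2\pi n\zeta_j).
$$
All terms are nonnegative, and $1-\cos2\pi x\ge8x^2$ for $|x|\le1/2$. If $1/(2\zeta_{j-1})<|n|\le1/(2\zeta_j)$ and $j$ is large, then \eqref{E:gain} gives
$$
-S_nf(0)\ge2b_j\zeta_j^2/\zeta_{j-1}^2=e^{2t_{j-1}-t_j-sm_j+O(j)}\ge e^{cj^2}.
$$
There are at most $\exp(O(\xi^j))$ such $n$, so $\sum_ne^{S_nf(0)}<\infty$. By Lemma \ref{L:qi}, the symmetric function $\p=1/(1+e^{-f})\in C^s$ has a purely atomic stationary measure. \qed

\subsection{Proof of (2)}
The argument is an elementary case of the zero--two law \cite{OS}. The probability of returning to the starting point in two steps is bounded below. So $U^2=cI+(1-c)U'$ for some $c\in(0,1)$ and some Markov operator $U'$. Expand the powers of $U^2$ by the binomial formula. The total variation distance between the binomial laws with $n$ and $n+1$ trials tends to $0$, so $\|U^{2n}(I-U^2)\varphi\|_\infty\to0$ for bounded $\varphi$.

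Since $U^2$ is a contraction of $L^2(\mu)$, that space is the orthogonal sum of $\ker(I-U^2)$ and the closure of the range of $I-U^2$. Therefore $U^{2n}$ converges strongly to the orthogonal projection onto $\ker(I-U^2)$.

By stationarity, $\Ra$ and $\Rma$ preserve the $\mu$-null sets. Let $(X_n)$ be the chain started from $\mu$. If $U^2\psi=\psi$, then $\mathbb E|\psi(X_2)-\psi(X_0)|^2=0$, and so $\psi\circ R_{2\alpha}=\psi$ almost everywhere. If $R_{2\alpha}$ is ergodic, it follows that $U^{2n}\varphi$ and $U^{2n}(U\varphi)$ both tend to $\int\varphi\,d\mu$ in $L^2(\mu)$. Thus $\mu$ is mixing.

Suppose instead that a set $A$ is $R_{2\alpha}$-invariant and $0<\mu(A)<1$. The normalized restriction of $\mu$ to an $\Ra$-invariant set is stationary. As $\mu$ is ergodic, such a set has measure $0$ or $1$. Hence $A\cap\Ra A$ is null and $A\cup\Ra A$ has full measure. The function $\psi$ equal to $1$ on $A$ and to $-1$ elsewhere satisfies $U\psi=-\psi$, so $\int U^n\psi\cdot\psi\,d\mu=(-1)^n$. Mixing would extend from $C(\T^d)$ to $L^2(\mu)$ by density, so $\mu$ is not mixing. \qed

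\subsection{Proof of (3)}
The circles and the rational approximations below are adapted from \cite[Section 5.2]{Czudek}. What we add is a potential which prescribes how each circle of one generation spreads its mass over the circles of the previous generation.

\medskip\noindent\emph{The data.}
By a theorem of Lazar and Lindenstrauss \cite{LL}, every metrizable Choquet simplex is affinely homeomorphic to the inverse limit of a sequence of surjective affine maps $\pi_n:\M(I_{n+1})\to\M(I_n)$, where the sets $I_n$ are finite. In case (a) we use such a system for $\Delta$. In case (b) we replace $I_n$ by two copies of itself, and let $\pi_n$ act on each copy separately. Denote the inverse limit by $\Delta'$. In case (b), swapping the copies is an involution of $\Delta'$. Its fixed points form a copy of $\Delta$, and none of them is extreme in $\Delta'$.

Regard $I_n$ as a subset of $\T^{d-1}$. Choose Lipschitz maps $\psi_n:\T^{d-1}\to\M(I_n)$ with $\psi_n(i)=\delta_i$ for $i\in I_n$. Let $\tau=(\frac12,0,\dots,0)$, viewed in $\T^{d-1}$ or in $\T^d$. In case (b) we arrange that the swap of $I_n$ is the translation by $\tau$, and that $\psi_n$ commutes with it.

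We give $\M(I_n)$ the $\ell^1$ metric. On $\M(\T^d)$ we use $\dist(\nu,\nu')=\sup|\nu(\varphi)-\nu'(\varphi)|$, the supremum being over $1$-Lipschitz $\varphi$ with $|\varphi|\le1$.

\medskip\noindent\emph{The construction.}
We choose inductively a real trigonometric polynomial $g_n$ on $\T^{d-1}\times\T^{d-1}$, an integer $B_n\ge n$, and a positive odd multiple $q_n$ of $q_{n-1}^2$. Start from $q_0=1$, $a_1=0\in\Z^{d-1}$ and $\beta_0=0\in\R^d$. Writing $x=(x',x_d)\in\T^{d-1}\times\T$, put
\begin{gather*}
b_n=(1,B_n,\dots,B_n^{d-2}),\qquad a_{n+1}=a_n+q_nb_n,\qquad\beta_n=\beta_{n-1}+(a_n,1)/q_n,\\
z_n(x)=x'-x_da_n,\qquad\gamma_n=g_n(z_n,z_{n+1}),\qquad G_n=\gamma_1+\dots+\gamma_n,\qquad G_0=0 .
\end{gather*}
Let $H_n=\{(ya_n,y):y\in\T,\ q_ny=0\}$. For $l\ge n$ we have $a_l\equiv a_n$ modulo $q_n$. Hence $H_n\subseteq H_l$, and $\gamma_l$ is $H_n$-invariant. The point $\beta_n$ generates $H_n$. Indeed, $q_n$ times its last coordinate is congruent to $1$ modulo $q_n/q_{n-1}$, and so it is coprime to $q_n$. As $q_n$ is odd, $2\beta_n$ generates $H_n$ as well.

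On the circle $\{z_n=z\}=\{(z+ya_n,y):y\in\T\}$ consider the measure $e^{G_{n-1}}dy$. Denote its mass by $Z_n(z)$ and its normalization by $\nu_{n,z}$. Both depend continuously on $z$. Define affine maps $\Theta_n:\M(I_n)\to\M(\T^d)$ and $\Psi_n:\M(\T^d)\to\M(I_n)$ by
$$
\Theta_n\omega=\sum_{i\in I_n}\omega(i)\nu_{n,i},\qquad\Psi_n\nu=\int\psi_n\circ z_n\,d\nu .
$$
Then $\Psi_n\Theta_n$ is the identity, and $\Psi_n$ is $K_n$-Lipschitz for some $K_n\ge1$. Put $\eps_n=2^{-n}/\max_{l\le n}K_l$. The objects of this paragraph are known before $g_n$, $B_n$, $q_n$ are chosen.

We make these three choices so that
\begin{equation}\label{E:step}
\dist\big(\nu_{n+1,z'},\ \Theta_n\pi_n\psi_{n+1}(z')\big)<\eps_n\qquad\text{for all }z'\in\T^{d-1}.
\end{equation}
For $i\in I_n$ take a positive continuous probability density $r_i$ on $\T^{d-1}$, so concentrated near $i$ that $\int r_i(z)\nu_{n,z}\,dz$ is within $\eps_n/2$ of $\nu_{n,i}$. Let $g_n(z,z')$ be a close uniform approximation of
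$$
\log\Big(Z_n(z)^{-1}\sum_{i\in I_n}\big(\pi_n\psi_{n+1}(z')\big)(i)\,r_i(z)\Big).
$$
The points of the circle $\{z_{n+1}=z'\}$ with $q_ny=t$ are $q_n$ equally spaced points of the circle $\{z_n=z'+tb_n\}$. So, as $q_n\to\infty$,
$$
Z_{n+1}(z')\,\nu_{n+1,z'}(\varphi)\to\int_\T e^{g_n(z'+tb_n,z')}Z_n(z'+tb_n)\,\nu_{n,z'+tb_n}(\varphi)\,dt .
$$
As $B_n\to\infty$, the circle $t\mapsto tb_n$ equidistributes in $\T^{d-1}$, and the right side tends to $\int e^{g_n(z,z')}Z_n(z)\nu_{n,z}(\varphi)\,dz$. Both limits are uniform in $z'$ and in the test functions $\varphi$, which form a compact family containing $1$. Thus \eqref{E:step} holds if we first take $g_n$ close enough, then $B_n$ large, and then $q_n$ large.

We increase $q_n$ so that two more conditions hold. The first is
\begin{equation}\label{E:coset}
\dist(\nu'_{n,x},\nu_{n,z_n(x)})<2^{-n}\qquad\text{for all }x\in\T^d,
\end{equation}
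where $\nu'_{n,x}$ is the probability measure on $x+H_n$ with weights proportional to $e^{G_{n-1}}$. For the second, let $L_n=1+\sum_{l\le n}\sup_{|\operatorname{Im}x|\le1}|\nabla\gamma_l(x)|$. We require $L_{n-1}q_{n-1}|\beta_n-\beta_{n-1}|\le2^{-n}$. Then $\beta=\lim\beta_n$ exists and
\begin{equation}\label{E:close}
L_nq_n|\beta-\beta_n|\le2^{-n}.
\end{equation}
In case (b) we also take $r_{i+\tau}(z+\tau)=r_i(z)$ and $g_n(z+\tau,z'+\tau)=g_n(z,z')$. This is possible because, by induction, $G_{n-1}$ and $Z_n$ are $\tau$-invariant.

The vector $\beta$ is totally irrational. Indeed, let $k=(k',k_d)\in\Z^d$ and $k\cdot\beta\in\Z$. Since $q_nk\cdot\beta_n\in\Z$, \eqref{E:close} gives $k\cdot\beta_n=k\cdot\beta$ for large $n$. Hence $k\cdot(a_n,1)=0$ and $k'\cdot b_n=0$ for large $n$, which forces $k=0$.

\medskip\noindent\emph{Conformal measures.}
For $h\in\T^d$ put $c_h=\sum_l(\gamma_l-\gamma_l\circ R_{-h})$, provided the series converges uniformly. Call $\nu\in\M(\T^d)$ \emph{$h$-conformal} if $(R_h)_*\nu=e^{-c_h}\nu$. Since $c_{h+h'}=c_h+c_{h'}\circ R_{-h}$, the set of $h$ for which a given $\nu$ is $h$-conformal is a group. For $h\in H_n$ only the terms with $l<n$ are nonzero. So $\nu$ is $h$-conformal for all $h\in H_n$ exactly when $e^{-G_{n-1}}\nu$ is $H_n$-invariant. Let $\mathcal C$ be the set of measures which have this property for every $n$.

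Since $\gamma_l$ is $\beta_l$-invariant, \eqref{E:close} shows that the series $f:=c_\beta$ converges uniformly for $|\operatorname{Im}x|\le1$. Thus $f$ is analytic and has zero mean. For integers $0\le j\le2q_n$ we similarly get $|j\beta-j\beta_n|\le2^{1-n}$ and
$$
\|c_{j\beta}-c_{j\beta_n}\|_\infty\le\sum_{l\ge n}L_l\,j\,|\beta-\beta_l|\le2^{2-n}.
$$
Taking $j=1$ and letting $n\to\infty$, we see that every $\nu\in\mathcal C$ is $\beta$-conformal, and so $2\beta$-conformal. Conversely, any $h\in\bigcup_lH_l$ equals $2j_n\beta_n$ for all large $n$, with $0\le j_n<q_n$. So every $2\beta$-conformal measure is $h$-conformal. We conclude that
\begin{equation}\label{E:same}
\{\beta\text{-conformal measures}\}=\{2\beta\text{-conformal measures}\}=\mathcal C .
\end{equation}

\medskip\noindent\emph{Identification of $\mathcal C$.}
Let $\omega=(\omega_n)\in\Delta'$. By \eqref{E:step}, $\dist(\Theta_{n+1}\omega_{n+1},\Theta_n\omega_n)\le\eps_n$. Hence $\Theta\omega=\lim\Theta_n\omega_n$ defines a continuous affine map. Each $\nu_{n,z}$ is $h$-conformal for $h\in H_n$, so $\Theta(\Delta')\subseteq\mathcal C$. Moreover
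$$
\|\Psi_n\Theta\omega-\omega_n\|_{\ell^1}\le K_n\sum_{l\ge n}\eps_l\le2^{1-n}.
$$
Since the maps $\pi_n$ do not increase $\ell^1$ distances, $\Theta$ is injective.

Let $\nu\in\mathcal C$. As $e^{-G_n}\nu$ is $H_{n+1}$-invariant, $\nu$ is an average of the measures $\nu'_{n+1,x}$. By \eqref{E:coset} and \eqref{E:step}, it lies within $2^{1-n}$ of $\Theta_n(\M(I_n))$. The maps $\pi_l$ are surjective, so $\nu$ lies within $2^{2-n}$ of the compact set $\Theta(\Delta')$. This holds for every $n$. Thus $\Theta:\Delta'\to\mathcal C$ is an affine homeomorphism. In case (b) it conjugates the swap to $(R_\tau)_*$.

\medskip\noindent\emph{Conclusion.}
The function $\p=1/(1+e^{-f})$ is analytic and symmetric.

In case (a) take $\alpha=\beta$. By Lemma \ref{L:qi} and \eqref{E:same}, the map $\mu\mapsto2\p\mu$ identifies the stationary measures with $\mathcal C\cong\Delta$. If $\mu$ is ergodic, then $2\p\mu$ is extreme among the $2\alpha$-conformal measures. Its normalized restriction to an $R_{2\alpha}$-invariant set is again $2\alpha$-conformal. So $R_{2\alpha}$ is ergodic with respect to $\mu$, and $\mu$ is mixing by part (2).

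In case (b) take $\alpha=\beta+\tau$, which is also totally irrational. Here $c_\tau=0$, $c_\alpha=f$ and $2\alpha=2\beta$. By \eqref{E:same}, the solutions of \eqref{E:qi} are exactly the $R_\tau$-invariant elements of $\mathcal C$. So the stationary measures again form a copy of $\Delta$. For each stationary $\mu$, the measure $\nu=2\p\mu$ is not extreme in $\mathcal C$. Write $\nu=(\nu_1+\nu_2)/2$ with distinct $\nu_1,\nu_2\in\mathcal C$. The density $d\nu_1/d\nu$ is nonconstant and $R_{2\alpha}$-invariant. By part (2), no ergodic stationary measure is mixing. \qed

\end{document}
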